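\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofof}[1]{\par\medskip\noindent\textbf{Proof of #1: }}{\hfill$\Box$\par\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\score}{\operatorname{score}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\NPP}{\mathsf{NP}\not\subseteq\mathsf{P/poly}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\title{Dynamic Submodular Maximization without an Oracle}
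\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic submodular maximization has been studied mainly in the oracle model, whose lower bounds work by hiding the objective. In applications the objective is usually known. In 2022, Chen and Peng asked for the update time of such explicit problems, and of maximum $k$-coverage in particular. We determine its trade-off between approximation and update time when sets are inserted and deleted. We do the same for the non-monotone objective ``coverage minus cost''.

Let $\alpha_0=1$ and $\alpha_p=1-\alpha_{p-1}e^{1/\alpha_{p-1}-2}$. Then $\alpha_1=1-1/e$, $\alpha_2\approx0.5838$, and $\alpha_p$ decreases to $1/2$. For $n$ sets and any ratio strictly between $\alpha_{p+1}$ and $\alpha_p$, we show that the optimal exponent of $n$ in the amortized update time is $1/p$. The upper bound is an unconditional deterministic algorithm. The lower bound holds for randomized algorithms. It assumes $\NPP$ and that static partial match structures of polynomial size need nearly linear query time. If we assume only that they need query time $n^{\Omega(1)}$, it still follows that $1/2$ is the best ratio attainable in subpolynomial update time.
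\end{abstract}

\section{Introduction}

Many selection tasks ask for a few items that maximize a submodular function while the pool of items keeps changing. For monotone functions under a cardinality constraint $k$, the ratio $1/2-\eps$ can be maintained with polylogarithmically many oracle queries per update~\cite{LMNTZ,BBGHJMa}. Chen and Peng~\cite{CP} proved that the ratio $1/2+\eps$ needs polynomially many. Banihashem, Biabani, Goudarzi, Hajiaghayi, Jabbarzade, and Monemizadeh~\cite{BBGHJMb} then answered one of the questions in~\cite{CP} by giving the first dynamic algorithms for non-monotone functions.

\paragraph{Explicit submodular objectives.}
The applications behind this work, such as coverage, facility location and cuts, come with a full description of the objective. An algorithm can hash this description, sketch it, or build an index on it. A query lower bound says nothing about such algorithms. It leaves open that the greedy ratio $1-1/e$ can be maintained for coverage in polylogarithmic time.

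\paragraph{Our contribution.}
We study the basic explicit problem. The items are subsets of a universe $U$, each with at most $s$ points and a cost $c(A)\ge0$. They are inserted and deleted, and at most $n$ are present at a time. We want a family $S$ of at most $k$ sets that maximizes
\[
 f(S)=\cov(S)-c(S),\qquad \cov(S)=\Big|\bigcup_{A\in S}A\Big|,\qquad c(S)=\sum_{A\in S}c(A).
\]
With zero costs this is maximum $k$-coverage. With positive costs it is non-monotone, and it is of the ``submodular minus linear'' type that motivates~\cite{BBGHJMb}. We address another question of Chen and Peng~\cite{CP}, which we paraphrase.

\medskip\noindent\textbf{Open problem:} What upper and lower bounds hold for the amortized update \emph{time} when the submodular function is given explicitly, as in maximum $k$-coverage?\medskip

The answer is governed by the sequence
\[
 \alpha_0=1,\qquad \alpha_p=1-\alpha_{p-1}\exp\big(1/\alpha_{p-1}-2\big).
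\]
A lower bound must rest on some hardness of high-dimensional search. Indeed, each step of the greedy algorithm is a maximum inner product query, so a fast dynamic structure for such queries would give the ratio $1-1/e$. We use the static partial match problem, in its orthogonal vectors form.

\begin{definition}[Partial Match Hypothesis]\label{def:pm}
For $0<\rho\le1$, the hypothesis $\PM(\rho)$ is the following. Fix constants $C,\delta>0$ and a deterministic RAM program with words of $C\log m$ bits. For every large enough $m$ there is a list $L$ of $m$ vectors in $\{0,1\}^d$, where $d=\lceil\log^{3/2}m\rceil$, with this property: no initial memory content of $m^C$ words lets the program decide for every $b\in\{0,1\}^d$, within $m^{\rho-\delta}$ steps, whether $L$ contains a vector orthogonal to $b$.
\end{definition}

This is a quantitative form of the conjectured curse of dimensionality for partial match~\cite{BOR,JKKR}. The polynomial-space structures known to us~\cite{CIP,Chan,AJW} have query time $m^{1-o(1)}$ in this dimension, in agreement with $\PM(1)$. Our main result reduces this exact static problem to dynamic approximation.

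\begin{theorem}[Reduction Theorem]\label{thm:lower}
Assume $\NPP$ and $\PM(\rho)$. Let $p\ge1$, $\alpha>\alpha_{p+1}$, $\delta>0$, and
\[
 \lambda=\frac{\rho^p}{1+\rho+\dots+\rho^{p-1}}.
\]
No randomized $\alpha$-approximate dynamic algorithm has expected amortized update time $n^{\lambda-\delta}\poly(k,|U|)$, even if it may spend $\poly(n,k,|U|)$ additional time in total. This holds in each of the following cases:
\begin{itemize}
\item all costs are zero;
\item all costs are equal and the cardinality bound is at least $|U|$, so that it is no constraint.
\end{itemize}
\end{theorem}

For $\rho=1$ the exponent is $1/p$. The next theorem matches it.

\begin{theorem}[Dynamic Algorithm]\label{thm:upper}
For every $p\ge1$ and $\eps>0$ there is a deterministic $(\alpha_p-\eps)$-approximate dynamic algorithm with amortized update time $n^{1/p}\poly(k,s,p,\eps^{-1},\log n)$.
\end{theorem}

\begin{corollary}\label{cor:main}
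A deterministic algorithm maintains the ratio $1/2$ in amortized time $\poly(k,s,\log n)$. Assume $\NPP$ and ignore factors $\poly(k,s)$. Then:
\begin{itemize}
\item If $\PM(\rho)$ holds for some $\rho>0$, every constant ratio above $1/2$ needs update time $n^{\Omega(1)}$.
\item If $\PM(1)$ holds, the optimal exponent of $n$ for every ratio in $(\alpha_{p+1},\alpha_p)$ is exactly $1/p$.
\end{itemize}
\end{corollary}
\begin{proof}
Lemma~\ref{lem:alpha} below gives $\alpha_p-1/2=\Theta(1/p)$. For the first claim take $p=\lceil\log_2n\rceil$ and $\eps=\alpha_p-1/2$. The other claims follow directly from the two theorems.
\end{proof}

\begin{center}
\begin{tabular}{lccccc}
\toprule
Ratio & $.5839$--$.6321$ & $.5620$--$.5838$ & $.5493$--$.5619$ & $.5410$--$.5492$ & $1/2+\eps$\\
\midrule
Exponent of $n$ under $\PM(1)$ & $1$ & $1/2$ & $1/3$ & $1/4$ & $(4+o(1))\eps$\\
\bottomrule
\end{tabular}
\end{center}

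Thus, under these assumptions, maintaining the ratio $0.584$ is essentially as expensive as recomputing after every update.

Lower bounds of this kind are often derived from the Strong Exponential Time Hypothesis. We do not use it. A recent preprint, which we have not checked, announces that even the Exponential Time Hypothesis is false~\cite{OpenAI}. That would remove the evidence for $\PM(1)$ that comes from satisfiability. We know of no argument by which it would refute $\PM(1)$, and the threshold $1/2$ needs $\PM(\rho)$ for only one positive $\rho$.

\subsection{Preliminaries}

\paragraph{Dynamic model.}
The input is a sequence $\Xi$ of insertions and deletions, starting from the empty family. An insertion gives a new identifier, a list of points and a cost. Sets with different identifiers are different items. The family of \emph{live} sets after $t$ updates is $V_t$. The bounds $n,k,s$ are known in advance.

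\paragraph{Approximation.}
After update $t$ the algorithm reports $S_t\subseteq V_t$ with $|S_t|\le k$. It is \emph{$\alpha$-approximate} if
\[
 \mathbf E[f(S_t)]\ge\alpha\cov(O)-c(O)\qquad\text{for all $t$ and all $O\subseteq V_t$ with $|O|\le k$.}
\]
This is the standard guarantee for objectives with a linear penalty~\cite{SVW,HFWK}. For zero costs it is the usual ratio.

\paragraph{Update time and adversary.}
Time is measured on a word RAM. The lower bound uses an oblivious adversary, while the algorithm is deterministic and so tolerates an adaptive one. We describe the algorithm with exact real numbers. Its estimates have inverse polynomial slack, so $O(\log(nksp/\eps))$ bits of precision suffice.

\paragraph{The ratios.}
The following lemma is proved in the appendix.

\begin{lemma}\label{lem:alpha}
The sequence $\alpha_j$ decreases strictly to $1/2$, and $\alpha_j=\frac12+\frac{1+o(1)}{4j}$. For $j\ge1$,
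\begin{equation}\label{eq:alpha}
 1-\alpha_j=\max_{0\le y\le1}e^{-y}\big(y+(1-y)(1-\alpha_{j-1})\big),
\end{equation}
and the maximum is attained at $y=2-1/\alpha_{j-1}$.
\end{lemma}

\subsection{Related Work}

\paragraph{Offline algorithms.}
The greedy ratio $1-1/e$ is optimal for maximum $k$-coverage unless $\mathsf P=\mathsf{NP}$~\cite{Feige}. The same coefficient is attainable with a linear penalty~\cite{SVW,HFWK}. Our algorithm runs local search on an auxiliary potential, an idea that Filmus and Ward~\cite{FW} used for coverage.

\paragraph{Streaming algorithms.}
Feldman, Norouzi-Fard, Svensson, and Zenklusen~\cite{FNSZ} showed that $1/2$ is the single-pass threshold for monotone functions. The nested cells of our hard instance follow their construction. Linear penalties are treated in~\cite{KMFK}.

\paragraph{Dynamic algorithms.}
The oracle model was introduced in~\cite{LMNTZ,Mon}. Polylogarithmic query complexity is now known even for matroids~\cite{BGHJM}. The closest work to ours is that of Chen and Peng~\cite{CP}, who prove query lower bounds of $n^{\tilde\Omega(\eps)}/k^3$ for the ratio $1/2+\eps$ and $\Omega(n/k^3)$ for the ratio $0.584$. We borrow their tree-shaped update sequence, and their two-level constant agrees numerically with $\alpha_2$. Their hard functions are hidden from the algorithm and are not coverage functions. Coverage can be strictly easier than general submodular functions: Fu, Zhang, and Tao~\cite{FZT} prove this for insertions with constant recourse.

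\paragraph{Fine-grained hardness of approximation.}
Abboud, Rubinstein, and Williams~\cite{ARW} introduced distributed PCPs, building on a protocol of Aaronson and Wigderson~\cite{AW}. These give lower bounds for dynamic set cover~\cite{AAGPS} and dynamic influence maximization~\cite{Peng}. In those problems one update can affect many sets at once, whereas here it affects one set. Lemma~\ref{lem:tile} combines the protocol of~\cite{AW} with masking by a vanishing polynomial, a standard device in zero-knowledge proofs.

\section{Dynamic lower bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Put $P=p+1$ and fix $0<\eps<1/e$ with $\alpha\ge\alpha_P+5\eps$.

The instance has $P$ levels. Each of the first $p$ levels encodes a partial match list. A query to that list selects a region of the universe, and all later levels avoid this region. The sets that come from an answer to the query cover the region without waste, while all other sets meet it as random sets would. Every level is also multiplied by a hard coverage instance built from a formula $\phi$. We show that a solution with ratio above $\alpha_P$ either answers one of the queries or certifies that $\phi$ is satisfiable. A fast algorithm has no time to answer the queries, so it decides satisfiability.

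We need three ingredients. The first is a known form of Feige's theorem.

\begin{theorem}[{\cite{Feige}; see \cite[Proposition 3.2]{EFS}}]\label{thm:feige}
For every $\eps>0$, a polynomial-time reduction maps a formula $\phi$ to a universe $X$, a family $\mathcal F$ of subsets of $X$, and an integer $K$, as follows. If $\phi$ is satisfiable, some $K$ sets cover $X$. Otherwise, for every $\ell\ge0$, any $\ell$ sets cover at most a fraction $1-e^{-\ell/K}+\eps$ of $X$.
\end{theorem}

The cited statement restricts $\ell/K$ to an arbitrary constant range. This is no loss, since the bound is trivial for $\ell/K\ge\ln(1/\eps)$.

The second ingredient is the central one. The usual distributed PCP places one set inside a much larger region, which is of no use for coverage. We need an orthogonal vector to fill the whole region.

\begin{lemma}[Tiling]\label{lem:tile}
Fix $\beta\in(0,1]$ and let $d\to\infty$. There are a set $\Omega$, an integer $Q$ depending only on $d$, and a number $\tilde\beta=\beta-o(1)$ with the following properties. Each $b\in\{0,1\}^d$ has a \emph{region} $Z(b)\subseteq\Omega$ of density $\tilde\beta$. Each $a\in\{0,1\}^d$ has a family of \emph{tiles} $T\subseteq\Omega$, each of density $\tilde\beta/Q$.
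\begin{itemize}
\item If $a$ and $b$ are orthogonal, some $Q$ tiles of $a$ partition $Z(b)$.
\item Otherwise, every tile $T$ of $a$ satisfies $|T\cap Z(b)|=(\beta\pm o(1))|T|$.
\end{itemize}
The set $\Omega$, a region, and all tiles of a vector can be listed in time $2^{O(\sqrt d\log d)}$. If $\beta=1$, then $Z(b)=\Omega$.
\end{lemma}

The third ingredient is a set of queries that is hard for all memory contents at once. It is a simple hard-core set argument in the spirit of~\cite{Imp}.

\begin{lemma}[Hard Queries]\label{lem:hard}
Assume $\PM(\rho)$. Fix a deterministic program $\cP$ with $O(\log m)$-bit words and constants $C',\eta>0$ and $0<\delta'<\rho$. For every large $m$ there are a list $L$ of $m$ vectors of dimension $\lceil\log^{3/2}m\rceil$ and a nonempty set $B$ of queries such that:
\begin{itemize}
\item every $b\in B$ is orthogonal to some vector of $L$;
\item for every memory content of at most $m^{C'}$ words, $\cP$ outputs the index of such a vector within $m^{\rho-\delta'}$ steps for at most an $\eta$ fraction of the queries in $B$.
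\end{itemize}
\end{lemma}

We now describe the instance. Let $N$ be the bit length of $\phi$. All $o(1)$ terms refer to $N\to\infty$, and the dimension $d$ grows with $N$. The lists $L_1,\dots,L_p$ of vectors in $\{0,1\}^d$ are chosen later. For the last level we put $L_P=\{0\}$ and $b_P=0$.

\paragraph{Choosing the densities.}
Let $\beta_i=2-1/\alpha_{P-i}$. Then $\beta_P=1$, and $0<\beta_i<1$ for $i<P$. Define
\[
 \pi_j=\beta_j\prod_{l<j}(1-\beta_l),\qquad
 \Psi(t_1,\dots,t_P)=\sum_{j=1}^P\pi_j\exp\Big(-\sum_{i\le j}\beta_it_i\Big),\qquad
 \theta_i=-\partial_i\Psi(1,\dots,1)>0.
\]
The $\pi_j$ sum to one. By Lemma~\ref{lem:alpha},
$1-\alpha_{P+1-i}=e^{-\beta_i}\big(\beta_i+(1-\beta_i)(1-\alpha_{P-i})\big)$.
Unrolling this identity gives $\Psi(1,\dots,1)=1-\alpha_P$. Since $\Psi$ is convex,
\begin{equation}\label{eq:tangent}
 1-\Psi(t)\le\alpha_P+\sum_i\theta_i(t_i-1).
\end{equation}
Also $\sum_i\theta_i\le1/e$, because this sum is an average of numbers of the form $ye^{-y}$.

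\paragraph{Building the sets.}
For level $i$, apply Lemma~\ref{lem:tile} with $\beta_i$, and let $h_i=\lceil\theta_iN\rceil$. Replace $\Omega$ by $\Omega_i=\Omega\times[h_i]$, each region $Z$ by $Z\times[h_i]$, and each tile $T$ by the $h_i$ tiles $T\times\{j\}$. The lemma remains true with $Qh_i$ in place of $Q$. Let $(X,\mathcal F,K)$ come from Theorem~\ref{thm:feige}, and set
\[
 U=\Omega_1\times\dots\times\Omega_P\times X,\qquad
 k_i=KQh_i,\qquad k=\sum_ik_i,\qquad \tau=\frac1{KQN}.
\]
Thus $\theta_i\le\tau k_i\le\theta_i+1/N$.

Given queries $b_1,\dots,b_p$, let $Z_i\subseteq\Omega_i$ be the region of $b_i$. For each $a\in L_i$, each tile $T$ of $a$, and each $F\in\mathcal F$, level $i$ contains the set
\begin{equation}\label{eq:set}
 \{\omega:\ \omega_l\notin Z_l\text{ for all }l<i,\ \ \omega_i\in T\}\times F.
\end{equation}
Level $i$ depends on $b_1,\dots,b_{i-1}$ but not on $b_i$. A family $S$ of these sets \emph{answers} $b_i$ if it contains a level-$i$ set whose vector $a$ is orthogonal to $b_i$. It is \emph{blind} if it answers none of $b_1,\dots,b_p$.

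\begin{lemma}[Gap]\label{lem:gap}
If $\phi$ is satisfiable and each $b_i$ is orthogonal to a vector of $L_i$, then $k$ of the sets cover $U$. If $\phi$ is unsatisfiable, every blind family $S$ satisfies
\[
 \cov(S)/|U|\le\alpha_P+\tau(|S|-k)+\eps+o(1).
\]
\end{lemma}

\paragraph{Analysis.}
We first prove the three lemmas. We then define the update sequence and prove the theorem.

\begin{proofof}{Lemma~\ref{lem:tile}}
Let $J=\lceil\sqrt d\,\rceil$, let $q$ be a prime with $J^2<q\le2J^2$, and let $\F=\F_q$. Pad each vector with zeros and cut it into $J$ blocks of length $J$. Write $\hat a:\F\to\F^J$ for the tuple of polynomials of degree less than $J$ whose value at $j\in[J]$ is block $j$ of $a$. Let $\Lambda(r)=\prod_{j\in[J]}(r-j)$. Fix $I\subseteq\F$ of size $\lfloor\beta q\rfloor$, and put $\tilde\beta=|I|/q$ and $Q=q^J$. Define
\[
 \Omega=(\F\setminus[J])\times\F^J\times\F^2,\qquad
 Z(b)=\{(r,z,\sigma,\sigma'):\ \sigma\langle z,\hat b(r)\rangle+\sigma'\in I\}.
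\]
The vector $a$ has one tile for every mask $\xi\in\F^J$ and every polynomial $M$ of degree less than $J$:
\[
 T(\xi,M)=\{(r,z,\sigma,\sigma'):\ z=\hat a(r)+\Lambda(r)\xi,\ \ \sigma\Lambda(r)M(r)+\sigma'\in I\}.
\]
The densities are as claimed, and everything can be listed in time $q^{O(J)}$.

The polynomial $g_\xi=\langle\hat a+\Lambda\xi,\hat b\rangle$ has degree less than $2J$. Its value at $j\in[J]$ is the inner product of the $j$-th blocks, an integer between $0$ and $J<q$. Hence $\Lambda$ divides $g_\xi$ if and only if $a$ and $b$ are orthogonal.

If they are orthogonal, then $T(\xi,g_\xi/\Lambda)$ is exactly the part of $Z(b)$ on which $z=\hat a(r)+\Lambda(r)\xi$. Since $\Lambda(r)\ne0$ on $\Omega$, each pair $(r,z)$ determines a unique $\xi$. These $Q$ tiles therefore partition $Z(b)$.

Otherwise $g_\xi-\Lambda M$ is nonzero for all $\xi$ and $M$, so it has fewer than $2J$ roots. For any other $r$, the map
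\[
 (\sigma,\sigma')\mapsto\big(\sigma g_\xi(r)+\sigma',\ \sigma\Lambda(r)M(r)+\sigma'\big)
\]
is a bijection of $\F^2$. Exactly a $\tilde\beta$ fraction of the tile's points with this $r$ thus lie in $Z(b)$. Every $r$ contributes equally many points to the tile, so the overall fraction is $\tilde\beta\pm2J/(q-J)$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:hard}}
Suppose the claim fails for infinitely many $m$. Take such an $m$ and any list $L$, and let $d$ be the dimension. Start with the set of all queries that have an orthogonal vector in $L$. While this set is nonempty, some memory content solves more than an $\eta$ fraction of it. Store that content and remove the solved queries. There are at most $2^d$ queries, so none remains after $\lceil d/\eta\rceil$ rounds.

To decide a query, run $\cP$ with the time limit on each stored content, and check each output against $L$. This uses polynomial space and time $m^{\rho-\delta'}\poly(\log m)$, contrary to $\PM(\rho)$.
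\end{proofof}

\begin{proofof}{Lemma~\ref{lem:gap}}
Define the cells $C_j=\{\omega:\omega_l\notin Z_l\text{ for }l<j,\ \omega_j\in Z_j\}$. Since $Z_P=\Omega_P$, they partition $\prod_i\Omega_i$. The cell $C_j$ has density $\pi_j\pm o(1)$.

For the first claim, take $Qh_i$ tiles that partition $Z_i$ and $K$ members of $\mathcal F$ that cover $X$. The corresponding $k_i$ sets of level $i$ cover $C_i\times X$.

For the second claim, let $S$ contain $t_ik_i$ sets of level $i$. Let $\omega$ be uniform, and let $\ell(\omega)$ count the sets of $S$ whose first factor in~\eqref{eq:set} contains $\omega$. By Theorem~\ref{thm:feige},
\[
 \cov(S)/|U|\le1-\mathbf E\big[e^{-\ell(\omega)/K}\big]+\eps.
\]
Condition on $\omega\in C_j$, and consider a level-$i$ set of $S$ with tile $T$. Its first factor contains $\omega$ with probability
\[
 0\ \text{ if }i>j,\qquad
 \frac{|T\cap Z_i|}{|Z_i|}\ \text{ if }i=j,\qquad
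 \frac{|T\setminus Z_i|}{|\Omega_i\setminus Z_i|}\ \text{ if }i<j.
\]
We have $|T\cap Z_i|=(\beta_i\pm o(1))|T|$. For $i\le p$ this holds because $S$ is blind, and for $i=P$ it is trivial. The last two probabilities are therefore both $(1\pm o(1))\beta_i/(Qh_i)$. Hence
\[
 \mathbf E[\ell(\omega)/K\mid C_j]\le(1+o(1))\sum_{i\le j}\beta_it_i.
\]
Jensen's inequality in each cell gives $\mathbf E[e^{-\ell(\omega)/K}]\ge\Psi(t)-o(1)$. The error is uniform in $t\ge0$, since $e^{-(1+\gamma)y}\ge e^{-y}-\gamma$ for all $y,\gamma\ge0$. Now apply~\eqref{eq:tangent}, together with $\sum_i\theta_it_i\le\tau|S|$ and $\sum_i\theta_i\ge\tau k-P/N$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:lower}}
Suppose that $\cD$ is $\alpha$-approximate and processes every sequence $\Xi$ in expected time
\[
 \big(n^C+|\Xi|\,n^{\lambda-\delta}\big)\poly(k,|U|),
\]
where $C\ge1$ is an integer. We may assume $\delta<\lambda$. We construct polynomial-size circuits for satisfiability.

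\medskip\noindent\emph{Sizes.}
Put $e_1=1$ and $e_{i+1}=\rho e_i-\lambda$. The definition of $\lambda$ gives $e_P=0$, and so $1=e_1>\dots>e_P=0$. Let $\nu=N^\Gamma$ for a large integer constant $\Gamma$, and let $m_i=\lceil\nu^{e_i}\rceil$. For $i\le p$, the list $L_i$ and the query set $B_i$ come from Lemma~\ref{lem:hard} with $m=m_i$, $\delta'=\delta/2$ and $\eta=\eps/p$. The program $\cP$ and the constant $C'$ are specified below, and they do not depend on the lists. Pad all vectors to dimension $d=\lceil\log^{3/2}\nu\rceil$. Then $2^{O(\sqrt d\log d)}=\nu^{o(1)}$.

Write $O^*(\cdot)$ to hide factors $N^{O(1)}\nu^{o(1)}$ in which the exponent of $N$ does not depend on $\Gamma$. We take $\Gamma$ so large that each of the finitely many such factors below is at most $\nu^{\delta/2}$ for large $N$. We have $k,|U|=O^*(1)$, and level $i$ has $O^*(m_i)$ sets.

\medskip\noindent\emph{The update sequence.}
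Take a tree of depth $p$. The root has $W_1=\nu^C$ children. For $2\le i\le p$, each node of depth $i-1$ has $W_i=\lceil m_i/m_{i+1}\rceil$ children. Label each node of depth $i\ge1$ with an independent uniform query from $B_i$.

To \emph{visit} a node of depth $i$, insert the sets of level $i+1$ determined by the labels $b_1,\dots,b_i$ on its path, visit its children in order, and delete those sets. The sequence $\Xi$ is the visit of the root. It is independent of the coins of $\cD$, and $n=O^*(\nu)$ bounds the number of live sets.

Choose a leaf uniformly at random. Let $S$ be the output of $\cD$ just after the insertions at this leaf. At that moment the live sets are exactly the $P$ levels defined by the labels $b_1,\dots,b_p$ on the leaf's path.

\medskip\noindent\emph{Most visits are short.}
By induction from the leaves, a visit at depth $i\ge1$ has $O^*(m_{i+1})$ updates. Hence $|\Xi|=O^*(W_1m_2)$, and the expected total time is $O^*(W_1m_2\nu^{\lambda-\delta})$. There are at least $W_1m_2/m_{i+1}$ nodes of depth $i$, and their visits are disjoint in time. The visit to the depth-$i$ node on the random path therefore takes expected time
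\[
 O^*(m_{i+1}\nu^{\lambda-\delta})=O^*(\nu^{\rho e_i-\delta}).
\]
Call the run \emph{fast} if the total time and these $p$ visit times are all at most $P/\eps$ times the above bounds on their expectations. By Markov's inequality, the run is fast with probability at least $1-\eps$.

\medskip\noindent\emph{Fast runs are usually blind.}
Fix $i\le p$. Condition on the leaf, on the coins of $\cD$, and on all labels except the label $b_i$ of the depth-$i$ node $u$ on the path. The state of $\cD$ at the start of the visit to $u$ is now fixed, and $b_i$ is still uniform in $B_i$. If $\cD$ has already exceeded the total time of a fast run, the run is not fast.

Otherwise, form a memory content from the following data: the state of $\cD$, stored as a dictionary of the cells it has written; as many further coins as a fast run can use; the lists; the instance $(X,\mathcal F,K)$; the numerical parameters; the leaf and the index $i$; and all the other labels. This content has size $\poly(\nu)\le m_i^{C'}$ for a constant $C'$.

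On query $b$, the program $\cP$ uses $b$ as the label of $u$. It generates the updates of the visit and simulates $\cD$ up to the chosen leaf. It then scans the output for a level-$i$ set whose vector is orthogonal to $b$, and reports the index of that vector. If the run is fast and $S$ answers $b_i$, then $\cP$ succeeds on $b_i$ within
\[
 O^*(\nu^{\rho e_i-\delta})\le\nu^{\rho e_i-\delta/2}\le m_i^{\rho-\delta/2}
\]
steps. By Lemma~\ref{lem:hard}, this has probability at most $\eps/p$. Summing over $i$, we obtain for every $\phi$
\begin{equation}\label{eq:blind}
 \Pr[\text{the run is fast and $S$ is blind}]\ge1-2\eps.
\end{equation}

\medskip\noindent\emph{Deciding satisfiability.}
In the first case of the theorem, give $\cD$ zero costs and the bound $k$, and let $\val=\cov(S)/|U|$. In the second case, give it the cost $\tau|U|$ for each set and the bound $k+|U|$, and let $\val=f(S)/|U|+\tau k$. In both cases $\val\le1+\tau k\le1+\alpha_P$, because $\tau k\le1/e+o(1)$.

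Accept $\phi$ if the run is fast, $S$ is blind, and $\val>\alpha_P+2\eps$. Given the lists and the random choices, this test takes time $\poly(N)$, since a run that is not fast can be cut off. By Lemma~\ref{lem:gap}, for large $N$ it never accepts an unsatisfiable formula.

If $\phi$ is satisfiable, then $k$ live sets cover $U$ at every leaf. Hence $\mathbf E[\val]\ge\alpha$, and~\eqref{eq:blind} gives
\[
 \alpha_P+5\eps\le\mathbf E[\val]\le(\alpha_P+2\eps)+2\eps+\Pr[\text{accept}].
\]
So the test accepts with probability at least $\eps$. After $\lceil N/\eps\rceil$ independent repetitions, the error probability is below $2^{-N}$.

The lists, the tree and the distribution of the random choices depend only on $N$. By a union bound, one choice of labels, leaves and coins works for all formulas of length $N$. Hard-wiring it together with the lists gives polynomial-size circuits for satisfiability, a contradiction.
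\end{proofof}

The proof also applies to a non-negative non-monotone objective, and to insertions alone.

\begin{corollary}
Under the same assumptions, the lower bound of Theorem~\ref{thm:lower} holds for:
\begin{itemize}
\item hypergraph Max-Cut with at most $k$ vertices on one side, where vertices are inserted and deleted together with their incidences, and $U$ is the set of hyperedges;
\item the worst-case update time of maximum $k$-coverage with insertions only.
\end{itemize}
\end{corollary}
\begin{proof}
For the first claim, view sets as vertices and points as hyperedges, and insert each set twice. One copy of a cover cuts every hyperedge, and the cut of any family is at most its coverage. For the second claim, take all $W_i=1$ and omit the deletions. The bounds on the visit times then follow directly from the worst-case guarantee.
\end{proof}

\section{Dynamic algorithm}\label{sec:upper}

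In this section we prove Theorem~\ref{thm:upper}. We assume $\eps<1/2$ and write $\poly$ for $\poly(k,s,p,\eps^{-1},\log n)$. The pseudocode is in Algorithms~\ref{alg:update} and~\ref{alg:balance}.

We maintain a fractional solution $x\ge0$, indexed by sets. Its \emph{mass} is $|x|=\sum_Ax_A$, and its \emph{load} on a point $\omega$ is $y(\omega)=\sum_{A\ni\omega}x_A$. Its value is the concave function
\[
 H(x)=\sum_{\omega\in U}\big(1-e^{-y(\omega)}\big)-c\cdot x.
\]
We replace the cardinality constraint by a price $\tau\ge0$ per unit of mass, and we make parallel runs for different prices.

Each run has $p$ levels, rebuilt at geometrically spaced intervals as in~\cite{LMNTZ}. A level spreads its mass so thinly that the deletions before its next rebuild do not matter. It passes the sets it has used to the next level. For every other set, it certifies that the later levels can ignore that set. The following lemma states what one run achieves.

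\begin{lemma}[Approximation Guarantee]\label{lem:approx}
At every time $t$, the solution $x$ of the run with price $\tau$ satisfies, for every $O\subseteq V_t$ with $|O|\le k$,
\[
 H(x)-\tau(|x|-k)\ge(\alpha_p-\eps)\cov(O)-c(O)-\eps.
\]
\end{lemma}

\paragraph{Choosing the potentials.}
For $1\le i\le p+1$ let $v_i=1-\alpha_{p+1-i}+\eps$. For $i\le p$ we have $1/e+\eps\le v_i<1$, and we define
\[
 \psi_i(y)=\begin{cases}\dfrac{e^{-y}-v_i}{1-y}&\text{if }0\le y\le\ln(1/v_i),\\[2mm]0&\text{if }y>\ln(1/v_i),\end{cases}
 \qquad D_i(y)=1-e^{-y}-y\psi_i(y).
\]
The remaining parameters are
\[
 \zeta=\frac{\eps}{(k+p)^2},\qquad\kappa=\frac{2s}{\eps^2},\qquad
 \Delta=\lceil n^{1/p}\rceil,\qquad d_i=\Delta^{p-i},\qquad\eta_i=\frac{\zeta}{4\kappa pd_i}.
\]

\paragraph{Building a level.}
Level $i$ is rebuilt every $d_i$ updates. It receives a family $R_i$, selects $X_i\subseteq R_i$, and gives mass $\eta_i$ to each selected set. Its total mass is $z_i=\eta_i|X_i|$ and its load is $y_i$. These quantities stay frozen until the next rebuild, even if selected sets are deleted. Define
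\[
 w_i(\omega)=\exp\Big(-\sum_{l<i}y_l(\omega)\Big),\qquad
 g_i(A)=\sum_{\omega\in A}w_i(\omega)\psi_i(y_i(\omega)),\qquad
 \gain_i(A)=g_i(A)-c(A)-\tau-\zeta z_i.
\]
The term $\zeta z_i$ keeps the mass bounded. The procedure \textsc{Balance} adds sets of positive gain and removes sets of negative gain. Since $d_{i+1}$ divides $d_i$, all later levels are rebuilt whenever level $i$ is. The solution $x$ of the run is the sum of the masses of all levels, restricted to live sets.

\begin{algorithm}[ht]
\caption{\textsc{Update} at time $t$, for one price $\tau$}\label{alg:update}
\begin{algorithmic}[1]
\For{$i=1,\dots,p$ such that $d_i$ divides $t$}
 \If{$i=1$} $R_1\gets V_t$
 \Else\ $R_i\gets$ the live sets that are in $X_{i-1}$ or were inserted after the last rebuild of level $i-1$
 \EndIf
 \If{$i=p$} replace each set of $R_p$ by $\lceil1/\eta_p\rceil$ copies
 \EndIf
 \State \textsc{Balance}$(i)$
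\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{Balance}$(i)$}\label{alg:balance}
\begin{algorithmic}[1]
\State $X_i\gets\emptyset$
\Repeat
 \For{$A\in R_i$}\Comment{$y_i$ and $z_i$ follow every change of $X_i$}
  \If{$A\notin X_i$ and $\gain_i(A)>\zeta/2$} add $A$ to $X_i$
  \ElsIf{$A\in X_i$ and $\gain_i(A)<-\zeta/2$} remove $A$ from $X_i$
  \EndIf
 \EndFor
\Until{this pass made at most $\zeta/(2\kappa\eta_i)$ changes}
\end{algorithmic}
\end{algorithm}

\paragraph{Extracting the solution.}
We use the prices $\tau_j=j\eps/k$ for $0\le j\le\lceil sk/\eps\rceil$, with solutions $x^j$. For the last price we simply take $x^j=0$. This satisfies Lemma~\ref{lem:approx}, because there $\tau_jk\ge sk\ge\cov(O)$.

If $|x^0|\le k$, let $x^*=x^0$. Otherwise find $j$ with $|x^j|>k\ge|x^{j+1}|$, and let $x^*$ be the convex combination of $x^j$ and $x^{j+1}$ that has mass $k$. We round $x^*$ with the next lemma and report the better of the result and $\emptyset$.

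\begin{lemma}[Rounding]\label{lem:round}
A family $S$ of at most $k$ live sets with $f(S)\ge H(x^*)-\eps$ can be found deterministically in time $\poly$. The data structures for this take time $|X_i|\poly$ per rebuild of level $i$, and time $\poly$ per deletion.
\end{lemma}

\paragraph{Analysis.}
Lemma~\ref{lem:round} and the following lemma are proved in the appendix.

\begin{lemma}\label{lem:balance}
\textsc{Balance}$(i)$ stops after $\poly$ passes. At that point $z_i\le2s/\zeta$, every $A\in X_i$ has $\gain_i(A)\ge-\zeta$, and every $A\in R_i\setminus X_i$ has $\gain_i(A)\le\zeta$.
\end{lemma}

The recursion~\eqref{eq:alpha}, which shaped the hard instance, enters the algorithm through the last of the following inequalities.

\begin{lemma}\label{lem:point}
For $i\le p$, the function $\psi_i$ is $\eps^{-2}$-Lipschitz and takes values in $[0,1]$. For all $y\ge0$,
\[
 \text{(a) } D_i(y)\ge0,\qquad
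 \text{(b) } D_i(y)+\psi_i(y)\ge1-v_i,\qquad
 \text{(c) } D_i(y)+(1-v_{i+1})e^{-y}\ge1-v_i.
\]
\end{lemma}
\begin{proof}
For $y\ge\ln(1/v_i)$ we have $\psi_i(y)=0$ and $D_i(y)\ge1-v_i$, so (a)--(c) hold. Now let $y<\ln(1/v_i)$. Then $1-y\ge\ln(1+e\eps)\ge\eps$. Hence the derivative $\psi_i'(y)=(ye^{-y}-v_i)/(1-y)^2$ has absolute value at most $\eps^{-2}$.

From $ye^{-y}\le v_i$ we get $0\le\psi_i(y)\le e^{-y}$. Thus $D_i(y)\ge1-(1+y)e^{-y}\ge0$, which is (a). Inequality (b) holds with equality. Inequality (c) says that $v_{i+1}e^{-y}+y\psi_i(y)\le v_i$. After multiplying by $1-y$ and rearranging, it becomes
\[
 e^{-y}\big(y+(1-y)v_{i+1}\big)\le v_i,
\]
and this follows from~\eqref{eq:alpha}.
\end{proof}

\begin{proofof}{Lemma~\ref{lem:approx}}
We first show that every live set $A$ has a level $i=i(A)$ with
\begin{equation}\label{eq:cert}
 g_i(A)\le c(A)+\tau+\zeta z_i+\zeta.
\end{equation}
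If $A\in R_i\setminus X_i$ for some $i<p$, this is Lemma~\ref{lem:balance}. Otherwise, induction on $i$ shows that $A$ either belongs to $R_i$ or was inserted after the last rebuild of level $i$. Level $p$ is rebuilt after every update, so $A\in R_p$. If some copy of $A$ is not in $X_p$, Lemma~\ref{lem:balance} applies again. If all copies are in $X_p$, then $y_p\ge1$ on $A$, and $g_p(A)=0$.

Next, let $\omega$ be a point of a set $A\in O$, and let $j=i(A)$. We omit $\omega$ from the notation. For every $i\le j$ we claim that
\[
 \sum_{l=i}^jw_lD_l(y_l)+w_j\psi_j(y_j)\ge w_i(1-v_i).
\]
For $i=j$ this is Lemma~\ref{lem:point}(b). The step from $i+1$ to $i$ is (c), since $w_{i+1}=w_ie^{-y_i}$. For $i=1$ the right side is $\alpha_p-\eps$. Sum over the points covered by $O$. All terms are non-negative by (a), so
\begin{equation}\label{eq:sum}
 \sum_i\sum_\omega w_iD_i(y_i)+\sum_{A\in O}g_{i(A)}(A)\ge(\alpha_p-\eps)\cov(O).
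\end{equation}

Let $\hat x$ be the frozen solution, which includes the deleted sets. Telescoping over the levels gives
\[
 H(\hat x)+c\cdot\hat x=\sum_i\sum_\omega w_i(1-e^{-y_i})
 =\sum_i\sum_\omega w_iD_i(y_i)+\sum_i\eta_i\sum_{A\in X_i}g_i(A).
\]
By Lemma~\ref{lem:balance}, the last sum is at least $c\cdot\hat x+\sum_i(\tau+\zeta z_i-\zeta)z_i$. Let $o_i$ be the number of sets $A\in O$ with $i(A)=i$. Using~\eqref{eq:cert} and~\eqref{eq:sum}, we get
\[
 H(\hat x)-\tau(|\hat x|-k)\ge(\alpha_p-\eps)\cov(O)-c(O)-\zeta k+\zeta\sum_i\big(z_i^2-(o_i+1)z_i\big).
\]
The last sum is at least $-\sum_i(o_i+1)^2/4\ge-(k+p)^2/4$. The two error terms thus lose at most $\eps/2$ together.

Finally, fewer than $d_i$ sets were deleted since level $i$ was rebuilt. Passing from $\hat x$ to $x$ lowers the coverage term by at most $s\sum_id_i\eta_i\le\eps/2$. It raises neither the cost nor the mass.
\end{proofof}

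\begin{proofof}{Theorem~\ref{thm:upper}}
Fix $O$, and let $G=(\alpha_p-\eps)\cov(O)-c(O)$. If $x^*=x^0$, then $H(x^*)\ge G-\eps$. Otherwise write $x^*=\theta x^j+(1-\theta)x^{j+1}$. Concavity, Lemma~\ref{lem:approx} and $|x^*|=k$ give
\[
 H(x^*)\ge G-\eps-(1-\theta)(\tau_{j+1}-\tau_j)(k-|x^{j+1}|)\ge G-2\eps.
\]
By Lemma~\ref{lem:round}, the reported family has value at least $\max\{0,G-3\eps\}$. Since $\cov(O)$ is a non-negative integer, this is at least $(\alpha_p-4\eps)\cov(O)-c(O)$. Rescaling $\eps$ gives the stated ratio.

For the running time, Lemma~\ref{lem:balance} gives $|X_i|\le2s/(\zeta\eta_i)=d_i\poly$. Hence $R_{i+1}$ has size at most $d_i\poly=\Delta d_{i+1}\poly$, including the copies at level $p$, and it can be formed in that time. Also $|R_1|\le n\le\Delta d_1$. We keep the nonzero loads in search trees, so one gain is evaluated in time $\poly$. A rebuild of level $i$ then costs $\Delta d_i\poly$ and occurs once every $d_i$ updates. Summing over the levels and prices, and adding the cost of rounding, gives amortized time $\Delta\poly$.
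\end{proofof}

\section{Conclusion}

Under the partial match hypothesis and $\NPP$, full knowledge of the objective does not remove the barrier at $1/2$ in dynamic submodular maximization. For coverage, with or without costs, a single recursion describes both the best algorithm and the hardest instances, and under $\PM(1)$ the update time exponents are $1,1/2,1/3,\dots$.

Several questions remain. Our bounds do not determine the exponent at the points $\alpha=\alpha_p$ themselves. The algorithm has a large polynomial dependence on $k$ and $s$. The reduction is non-uniform and uses the reported family, so it does not apply to algorithms that only estimate the optimum. Finally, we do not know the trade-off for other explicit objectives, such as the log-determinant functions used for video summarization.

\begin{thebibliography}{99}\small
\bibitem{AW} S. Aaronson and A. Wigderson. Algebrization: A new barrier in complexity theory. \emph{ACM Trans. Comput. Theory}, 2009.
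\bibitem{AAGPS} A. Abboud, R. Addanki, F. Grandoni, D. Panigrahi, and B. Saha. Dynamic set cover: Improved algorithms and lower bounds. STOC 2019.
\bibitem{ARW} A. Abboud, A. Rubinstein, and R. Williams. Distributed PCP theorems for hardness of approximation in P. FOCS 2017.
\bibitem{AJW} A. Andoni, S. Jiang, and O. Weinstein. A framework for building data structures from communication protocols. STOC 2025.
\bibitem{BBGHJMa} K. Banihashem, L. Biabani, S. Goudarzi, M. Hajiaghayi, P. Jabbarzade, and M. Monemizadeh. Dynamic constrained submodular optimization with polylogarithmic update time. ICML 2023.
\bibitem{BBGHJMb} K. Banihashem, L. Biabani, S. Goudarzi, M. Hajiaghayi, P. Jabbarzade, and M. Monemizadeh. Dynamic non-monotone submodular maximization. NeurIPS 2023. arXiv:2311.03685.
\bibitem{BGHJM} K. Banihashem, S. Goudarzi, M. Hajiaghayi, P. Jabbarzade, and M. Monemizadeh. From linear to polylogarithmic: Dynamic submodular maximization over matroids. arXiv:2610.35131, 2026.
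\bibitem{BOR} A. Borodin, R. Ostrovsky, and Y. Rabani. Lower bounds for high dimensional nearest neighbor search and related problems. STOC 1999.
\bibitem{Chan} T. M. Chan. Orthogonal range searching in moderate dimensions: k-d trees and range trees strike back. SoCG 2017.
\bibitem{CIP} M. Charikar, P. Indyk, and R. Panigrahy. New algorithms for subset query, partial match, orthogonal range searching, and related problems. ICALP 2002.
\bibitem{CP} X. Chen and B. Peng. On the complexity of dynamic submodular maximization. STOC 2022. arXiv:2111.03198.
\bibitem{EFS} T. Ezra, M. Feldman, and M. Schlesinger. On the (in)approximability of combinatorial contracts. ITCS 2024. arXiv:2311.18425.
\bibitem{Feige} U. Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 1998.
\bibitem{FNSZ} M. Feldman, A. Norouzi-Fard, O. Svensson, and R. Zenklusen. The one-way communication complexity of submodular maximization with applications to streaming and robustness. STOC 2020.
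\bibitem{FW} Y. Filmus and J. Ward. The power of local search: Maximum coverage over a matroid. STACS 2012.
\bibitem{FZT} S. Fu, Q. Zhang, and D. Tao. A sharp barrier of consistent submodular maximization: Any improvement over $2-\sqrt2$ entails exponential queries or linear recourse. arXiv:2609.09986, 2026.
\bibitem{HFWK} C. Harshaw, M. Feldman, J. Ward, and A. Karbasi. Submodular maximization beyond non-negativity: Guarantees, fast algorithms, and applications. ICML 2019.
\bibitem{Imp} R. Impagliazzo. Hard-core distributions for somewhat hard problems. FOCS 1995.
\bibitem{JKKR} T. S. Jayram, S. Khot, R. Kumar, and Y. Rabani. Cell-probe lower bounds for the partial match problem. STOC 2003.
\bibitem{KMFK} E. Kazemi, S. Minaee, M. Feldman, and A. Karbasi. Regularized submodular maximization at scale. ICML 2021.
\bibitem{LMNTZ} S. Lattanzi, S. Mitrovi\'c, A. Norouzi-Fard, J. Tarnawski, and M. Zadimoghaddam. Fully dynamic algorithm for constrained submodular optimization. NeurIPS 2020.
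\bibitem{Mon} M. Monemizadeh. Dynamic submodular maximization. NeurIPS 2020.
\bibitem{OpenAI} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.
\bibitem{Peng} B. Peng. Dynamic influence maximization. NeurIPS 2021.
\bibitem{SVW} M. Sviridenko, J. Vondr\'ak, and J. Ward. Optimal approximation for submodular and supermodular optimization with bounded curvature. \emph{Math. Oper. Res.}, 2017.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:alpha}}

Suppose inductively that $a=\alpha_{j-1}\in(1/2,1]$. The function in~\eqref{eq:alpha} is $e^{-y}(1-a+ay)$, and its derivative is $e^{-y}(2a-1-ay)$. It has a unique maximum at $y^*=2-1/a\in(0,1]$, with value $ae^{-y^*}=1-\alpha_j$. This exceeds the value $1-a$ at $y=0$, and it is at most $e^{-y^*}(1+y^*)/2<1/2$. Hence $1/2<\alpha_j<\alpha_{j-1}$.

The same argument shows that the recursion has no fixed point in $(1/2,1]$, so the limit is $1/2$. With $t_j=2\alpha_j-1$, the recursion reads
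\[
 t_{j+1}=1-(1+t_j)\exp\Big(-\frac{2t_j}{1+t_j}\Big)=t_j-2t_j^2+O(t_j^3).
\]
Thus $1/t_{j+1}-1/t_j\to2$, and $t_j=(1+o(1))/(2j)$. \qed

\section{Proof of Lemma~\ref{lem:balance}}

We drop the index $i$, and let $x$ denote the masses of this level alone. Consider the potential
\[
 \Phi(x)=\sum_\omega w(\omega)\int_0^{y(\omega)}\psi(u)\,du-c\cdot x-\tau z-\frac{\zeta z^2}{2}.
\]
Its partial derivative in $x_A$ is $\gain(A)$. By Lemma~\ref{lem:point}, moving one coordinate by at most $\eta$ changes any gain by at most $\eta(s\eps^{-2}+\zeta)\le\kappa\eta\le\zeta/4$. Every addition or removal therefore raises $\Phi$ by at least $\eta\zeta/4$.

Initially $\Phi=0$, and always $\Phi\le sz-\zeta z^2/2$. Hence $z\le2s/\zeta$ and $\Phi\le s^2/(2\zeta)$ throughout. Every pass except the last makes more than $\zeta/(2\kappa\eta)$ changes, and so raises $\Phi$ by at least $\zeta^2/(8\kappa)$. There are therefore at most $1+4\kappa s^2/\zeta^3$ passes.

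A set that ends in $X$ had gain at least $-\zeta/2$ when the last pass examined it. A set that ends outside $X$ had gain at most $\zeta/2$ at that moment. All changes of the last pass together move a gain by at most $\zeta/2$. \qed

\section{Proof of Lemma~\ref{lem:round}}

Write $x=x^*$, and let $y$ be its load, so $y\le|x|\le k$. We apply the method of conditional expectations without scanning the support of $x$.

\paragraph{The estimator.}
Let $q_r(\omega)=(1-y(\omega)/k)^r$, with $q_0=1$. For a family $S$ and $0\le r\le k$, define
\[
 E_r(S)=f(S)+\sum_{\omega\text{ not covered by }S}\big(1-q_r(\omega)\big)-\frac rk\,c\cdot x.
\]
Then $E_k(\emptyset)\ge H(x)$ and $E_0(S)=f(S)$. We start from $S=\emptyset$ and perform steps $r=k,\dots,1$. In step $r$, let
\[
 \score(A)=\sum_{\omega\in A\text{ not covered by }S}q_{r-1}(\omega)-c(A).
\]
The definitions give
\[
 E_{r-1}(S\cup\{A\})\ge E_{r-1}(S)+\score(A),\qquad
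 \sum_A\frac{x_A}{k}\score(A)=E_r(S)-E_{r-1}(S).
\]
Adding no set has score zero. It suffices to find, in each step, an option whose score is at least $\sum_A(x_A/k)\score(A)-\eps/k$. The total loss is then at most $\eps$.

\paragraph{Heavy points.}
When a level is rebuilt, list the points with $y_i(\omega)>\eps/(ksp)$. There are $\poly$ of them, since $\sum_\omega y_i(\omega)\le2s^2/\zeta$. Call a point \emph{heavy} if it is listed by a level of a run that contributes to $x$.

Every other point has $y(\omega)\le\eps/(ks)$, and hence $1-q_{r-1}(\omega)\le\eps/(ks)$. Define $\score'$ by replacing $q_{r-1}(\omega)$ with $1$ at the uncovered points that are not heavy. Then $\score\le\score'\le\score+\eps/k$. Moreover, $\score'(A)$ equals $|A|-c(A)$ minus a weighted count of the heavy or covered points in $A$. There are only $\poly$ heavy or covered points.

\paragraph{Finding a set.}
Store each $X_i$ at the leaves of a balanced binary tree. Each node records three things about the live sets below it: their number, the sum of their values $|A|-c(A)$, and a search tree that gives, for each of their points, how many of them contain it. Building this takes time $|X_i|\poly$. A deletion changes one path, at cost $\poly$. The roots give the exact load $y(\omega)$ of any point.

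The average of $\score'$ over the live sets below a node can now be computed in time $\poly$. By always descending to a nonempty child with the largest average, we find a live set of $X_i$ whose $\score'$ is at least the average over all live sets of $X_i$.

The vector $x/k$ is a non-negative combination, of total weight at most one, of the uniform distributions on the live parts of at most $2p$ such families. Among the sets found in these families and the option of adding nothing, take the one with the largest $\score'$. This value is at least $\sum_A(x_A/k)\score(A)$, and the true score is smaller by at most $\eps/k$. \qed

\end{document}
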